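\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\nall}[1]{\overline{\forall #1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\phi}{\varphi}
\newcommand{\PTIME}{\textsc{PTime}}
\newcommand{\NPTIME}{\textsc{NPTime}}

\title{The Cost of Reductio in the Hamiltonian Syllogistic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Pratt-Hartmann gave complete rule systems for the syllogistic with
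quantified predicates, both with and without negated nouns. These
systems rely on \emph{reductio ad absurdum}. We determine how far that
reliance can be reduced by changing the rules or enlarging the
language. Without negated nouns, reductio can be eliminated by adding
one four-place sentence-form and its negation, whereas no choice of
three-place forms will do. With negated nouns, no forms of bounded
arity will do. In fact, every finite sound and complete system for that
language needs, in the worst case on $n$ nouns, $2^{\Theta(n)}$
applications of reductio and nesting depth $\Theta(n)$. The lower
bounds are unconditional. Previously, even the insufficiency of a
single, final reductio was known only on the assumption that
\PTIME{} $\neq$ \NPTIME.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The \emph{Hamiltonian syllogistic} is the fragment of English
comprising the eight sentence-forms
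\begin{equation}
\left\{\begin{array}{c}\text{Every}\\ \text{Some}\end{array}\right\}
\ p \text{ is }
\left\{\begin{array}{c}\text{identical to}\\ \text{distinct from}\end{array}\right\}
\left\{\begin{array}{c}\text{some}\\ \text{every}\end{array}\right\}
\ q.
\label{eq:English}
\end{equation}
Four of these paraphrase the Aristotelian forms; the other four do
not. For instance, \emph{Every $p$ is identical to every $q$} says
that, if there are both $p$s and $q$s, then a single object is the only
$p$ and the only $q$. The fragment was studied by
Pratt-Hartmann~\cite{ph11} as a precise version of Hamilton's
quantification of the predicate.

Pratt-Hartmann proved that the valid arguments in this language are
generated by finitely many syllogism-like rules, provided that a proof
may end with a \emph{reductio ad absurdum}, and that the proviso cannot
be dropped. For the language which also admits negated nouns
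(\emph{non-$p$}), he gave a finite system that is complete when
reductio is used freely. He showed, too, that satisfiability in this
larger language is \NPTIME-complete, and inferred that one final
reductio is insufficient unless \PTIME{} = \NPTIME. These results leave
two questions. Is indirect proof needed only because the language is
too poor to record the intermediate steps of an argument? And where it
is needed, how much of it is needed?

There are precedents for the first question. The relational
syllogistic, in which a transitive verb takes the place of identity,
has no finite complete direct system~\cite{phm09}; yet
Pratt-Hartmann~\cite{ph14} later found a modest extension which has
one. Kruckman and Moss~\cite{km21} obtained a similar repair for a
language with nested terms. Thus a negative result about one language
need not pass to its extensions. The same caution applies to the
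theorem that the syllogistic with \emph{at most one} has no finite
complete system even with reductio~\cite{ph13}; that language is
expressively incomparable with~\eqref{eq:English}. Negative results
obtained from computational hardness, as in~\cite{ph11,km21}, do pass
to finite extensions, but those obtained from \NPTIME-hardness are
conditional. We know of no improvement on~\cite{ph11} for the
Hamiltonian languages themselves.

We answer both questions. If~\eqref{eq:English} is supplemented with
the form
\begin{equation}
\text{If there are $p$s and there are $q$s, then some $r$ is an $s$}
\label{eq:EnglishNew}
\end{equation}
and its negation, the resulting language has a finite, sound and
complete system with no reductio at all. Four nouns are necessary
here: no collection of forms with at most three nouns has this effect,
whatever those forms mean. Once nouns may be negated, on the other
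hand, no collection of forms of bounded arity eliminates reductio, or
even brings the number of its applications below exponential. We
match this lower bound by showing that each valid argument on $n$
nouns has a derivation of height $O(n)$.

The strategy of enlarging the language, and the use of conditional
existence claims to that end, follow~\cite{ph14,km21}. Our exponential
lower bound draws on propositional proof complexity: it uses Tseitin's
parity contradictions~\cite{tseitin} on expanders, as
in~\cite{urquhart,bsw}; extendible partial assignments, as in~\cite{ad};
and the switching argument of Segerlind, Buss and
Impagliazzo~\cite{sbi}, which Alekhnovich~\cite{alekhnovich} applied to
expanding systems of constraints. What connects these methods to
syllogisms is an encoding in which the extension of each noun depends
on at most two propositional variables. The only external result our
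proofs require is the existence of cubic expanders.

\section{Syntax and semantics}
\label{sec:syntax}
We keep the notation of~\cite{ph11}. Let $\bP$ be a countably infinite
set of \emph{atoms}. The \emph{literals} are $p$ and $\bar p$, for
$p\in\bP$; the \emph{e-terms} are $\ell$, $\forall\ell$ and
$\nall{\ell}$, for $\ell$ a literal. Double bars cancel. A
\emph{structure} $\fA$ has a non-empty domain $A$ and assigns a set
$p^\fA\subseteq A$ to each atom. A bar denotes complementation in $A$,
and
\[
(\forall\ell)^\fA=\set{a\in A\mid \ell^\fA\subseteq\set{a}}.
\]
For e-terms $e,f$, the formula $\forall(e,f)$ is true in $\fA$ when
$e^\fA\subseteq f^\fA$, and $\exists(e,f)$ is true when
$e^\fA\cap f^\fA\neq\emptyset$. We do not distinguish $\exists(e,f)$
from $\exists(f,e)$, or $\forall(e,f)$ from $\forall(\bar f,\bar e)$.
The formulas $\forall(e,f)$ and $\exists(e,\bar f)$ are each other's
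\emph{negations}, and the negation of $\phi$ is written $\bar\phi$. Any
formula $\exists(e,\bar e)$ is an \emph{absurdity}, written $\bot$.
Satisfiability and entailment ($\models$) have their usual meanings.

The language $\cH^{*\dagger}$ consists of all these formulas, and
$\cH^\dagger$ of those in which at least one argument is a literal.
The language $\cH$, corresponding to~\eqref{eq:English}, consists of
the formulas $\forall(p,c)$ and $\exists(p,c)$, where $p,q$ are atoms
and $c$ is one of $q$, $\bar q$, $\forall q$, $\nall q$. Three facts
will be used constantly. The formula $\forall(\ell,\forall\ell)$ says
that $\ell$ has at most one element. The formula
$\forall(\ell,\forall m)$ says that $\ell$ and $m$, if both non-empty,
are the same singleton; it is therefore equivalent to
$\forall(m,\forall\ell)$. And $\forall(\ell,\nall m)$ implies that $m$
is non-empty if $\ell$ is.

To speak of arbitrary extensions, we need a general notion of
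language. A \emph{form} of \emph{arity} $k$ is a symbol $F$ with an
associated isomorphism-closed class of tuples $(A,P_1,\dots,P_k)$,
where $P_i\subseteq A$. Its instances are the formulas
$F(p_1,\dots,p_k)$, for atoms $p_i$ not necessarily distinct. Such a
formula \emph{mentions} $p_1,\dots,p_k$, and is true in $\fA$ when
$(A,p_1^\fA,\dots,p_k^\fA)$ belongs to the class. A \emph{language} is
the set of instances of a collection of forms, each paired with a
negation in the collection. The forms need not be first-order
definable, and there may be infinitely many. A language has arity at
most $k$ if all its forms do. The three languages above have arity~2.

Finally, $\cH^+$ is obtained from $\cH$ by adding the
form~\eqref{eq:EnglishNew} and its negation. For a set $G$ of at most
two atoms, we write $\exists_G(r,s)$ for the $\cH^+$-formula with
truth-condition
\[
\Bigl(\bigwedge_{g\in G}\exists x\,g(x)\Bigr)\rightarrow
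\exists x\,(r(x)\wedge s(x)).
\]
Thus~\eqref{eq:EnglishNew} is $\exists_{\set{p,q}}(r,s)$, while
$\exists_\emptyset(r,s)$ is just $\exists(r,s)$.

\section{Proof theory}
\label{sec:proof}
A \emph{rule} in a language $\cL$ consists of finitely many
$\cL$-formulas, its \emph{antecedents}, and one more, its
\emph{consequent}. It is \emph{valid} if the former entail the latter.
Its \emph{instances} arise by substituting atoms for atoms; instances
of valid rules are valid. Given a set of rules $\sX$, we write
$\Phi\vdash_\sX\phi$ if there is a \emph{direct derivation} of $\phi$
from $\Phi$, that is, a finite tree of rule instances with conclusion
$\phi$ and assumptions in $\Phi$. An \emph{indirect derivation} may also
use reductio (RAA): having derived an absurdity, infer $\bar\psi$, and
discharge any number of occurrences of the assumption $\psi$. We write
$\Phi\Vdash_\sX\phi$ if some indirect derivation of $\phi$ has all its
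undischarged assumptions in $\Phi$. Either relation is \emph{sound} if
it is included in $\models$, \emph{complete} if it includes $\models$,
and \emph{refutation-complete} if it yields an absurdity from each
unsatisfiable set. The \emph{height} of a derivation is the greatest
number of inferences on a branch; its \emph{reductio depth} is the
greatest number of applications of (RAA) on a branch.

A tree can be large merely because it proves the same thing many
times. We therefore prove our lower bound for a more economical
format. A \emph{line} is a pair $(H,\theta)$, where $\theta$ is a
formula and $H$ is a finite set of formulas, called the
\emph{context}. A \emph{refutation} of $\Phi$ using $\sX$ is a finite
sequence of lines, ending with $(\emptyset,\bot)$, in which each line
$(H,\theta)$ satisfies one of the following:
\begin{itemize}
\item[(L1)] $\theta\in\Phi\cup H$;
\item[(L2)] $\theta$ is the consequent of an instance of a rule of
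$\sX$, each of whose antecedents $\theta'$ occurs in an earlier line
$(H',\theta')$ with $H'\subseteq H$;
\item[(L3)] there is an earlier line $(H',\bot)$ with
$H'\subseteq H\cup\set{\bar\theta}$.
\end{itemize}
An indirect derivation of $\bot$ from $\Phi$ gives a refutation: take
as the context of each node the hypotheses of those applications of
(RAA) in whose scope it lies. The number of distinct non-empty contexts
is then at most the number of applications of (RAA), and no context
is larger than the reductio depth.

Our results are as follows. Theorem numbers for~\cite{ph11} refer to
the arXiv version.
\begin{enumerate}
\item No extension of $\cH$ of arity at most 3 has a finite, sound and
complete direct system (Theorem~\ref{theo:ternary}). The case of $\cH$
itself is~\cite[Theorem~4.1]{ph11}.
\item The extension $\cH^+$, of arity 4, has such a system
(Theorem~\ref{theo:direct}). Thus a change of language removes the
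final reductio required in~\cite[Theorem~5.1]{ph11}.
\item In each extension of $\cH^\dagger$ of bounded arity, refutations
by finitely many valid rules require exponentially many contexts of
linear size (Theorem~\ref{theo:lower}). In particular, the conclusion
drawn from~\cite[Theorem~6.1]{ph11} holds without the assumption
\PTIME{} $\neq$ \NPTIME{} (Corollary~\ref{cor:unconditional}).
\item Every finite, sound and complete indirect system for
$\cH^\dagger$ or $\cH^{*\dagger}$, including those
of~\cite[Theorems~7.1 and~7.2]{ph11}, admits derivations of linear
height (Theorem~\ref{theo:upper}). Hence the lower bounds have the
right order (Corollary~\ref{cor:tight}).
\end{enumerate}

\section{No complete direct systems for ternary extensions of $\cH$}
\label{sec:ternary}
We begin by showing that three-place forms are of no help.
\begin{theorem}
\label{theo:ternary}
Let $\cL\supseteq\cH$ be a language of arity at most $3$, and $\sX$ a
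set of valid rules in $\cL$ with a bounded number of antecedents.
There are a finite set $\Gamma\subseteq\cH$ and a formula
$\gamma\in\cH$ such that $\Gamma\models\gamma$ but
$\Gamma\not\vdash_\sX\gamma$.
\end{theorem}
As in~\cite{phm09,ph11}, we use a chain of premises too long for any
one rule to inspect. Here, alternate members of the chain are forced to
be non-empty by two different atoms.
\begin{proof}
Let no rule have more than $j$ antecedents, and put $n=6j+2$. Let
$\Gamma$ consist of $\forall(q_1,\bar q_n)$ together with
\begin{align*}
&\forall(q_i,\forall q_{i+1}) && (1\le i<n),\\
&\forall(p,\nall{q_i}) && (1\le i\le n,\ i\text{ odd}),\\
&\forall(o,\nall{q_i}) && (1\le i\le n,\ i\text{ even}),
\end{align*}
and let $\gamma=\forall(p,\bar o)$. If $p$ and $o$ were both non-empty
in a model of $\Gamma$, all the $q_i$ would be non-empty, hence all the
same singleton, contrary to $\forall(q_1,\bar q_n)$. So
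$\Gamma\models\gamma$.

For odd $h<n$, let $\fB_h$ have domain $\set{0,1,2}$, and interpret $p$
and $o$ as $\set2$, $q_i$ as $\set0$ for $i\le h$ and as $\set1$ for
$i>h$, and all other atoms as $\emptyset$. The only member of $\Gamma$
false in $\fB_h$ is $\forall(q_h,\forall q_{h+1})$. We obtain a model of
$\Gamma$ from $\fB_h$ by emptying $p$ and $q_h$, and another by emptying
$o$ and $q_{h+1}$.

A formula mentioning both $p$ and $o$ mentions at most one other atom.
Its truth-value is therefore the same in all the $\fB_h$, since the
relevant reducts are equal or differ by exchanging $0$ and $1$. We show
by induction on derivations that every such formula derivable from
$\Gamma$ is true in the $\fB_h$. This suffices, as $\gamma$ is false
there.

No member of $\Gamma$ mentions both $p$ and $o$, so consider the last
rule instance in a derivation of a formula that does. Its antecedents
mention at most $3j$ atoms. There are $3j+1$ odd values of $h$, so for
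one of them neither $q_h$ nor $q_{h+1}$ is mentioned by any antecedent.
An antecedent mentioning both $p$ and $o$ is true in $\fB_h$ by
induction. Any other antecedent is entailed by $\Gamma$, and $\fB_h$
agrees on its atoms with one of the two models of $\Gamma$ just
described; so it too is true in $\fB_h$. By validity, the consequent is
true in $\fB_h$, and hence in all these structures.
\end{proof}

\section{A complete direct system for $\cH^+$}
\label{sec:direct}
Let $\sH^+$ be the set of all valid rules in $\cH^+$ with at most 14
antecedents, written using a fixed stock of 60 atoms. This set is
finite. It is also computable, because $\cH^+$ lies within monadic
first-order logic with equality. We have not tried to minimize it.
\begin{theorem}
\label{theo:direct}
The direct derivation relation $\vdash_{\sH^+}$ is sound and complete
for $\cH^+$.
\end{theorem}
Soundness holds by definition. For completeness, we build models from
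the following data. A \emph{diagram} on a set $N$ of atoms is a triple
$(\le,\sim,U)$, where $\le$ is a preorder on $N$, $\sim$ is a reflexive
symmetric relation on $N$, $U\subseteq N$, and
\begin{align}
&r\sim s\text{ and }s\le t\ \Rightarrow\ r\sim t, \tag{D1}\\
&r\le u\text{ and }u\in U\ \Rightarrow\ r\in U, \tag{D2}\\
&r\sim u,\ u\sim s\text{ and }u\in U\ \Rightarrow\ r\sim s. \tag{D3}
\end{align}
Write $\up r=\set{s\mid r\le s}$ and $[r]=\set{s\mid r\sim s}$. Both
sets are upward closed under $\le$, and $\up r\subseteq[r]$.

\begin{lemma}
\label{lma:realize}
Each diagram on $N$ has a \emph{realization}: a structure $\fB$ in
which the non-empty atoms are exactly those in $N$ and, for
$r,s\in N$,
\begin{enumerate}
\item $r^\fB\cap s^\fB\ne\emptyset$ if and only if $r\sim s$;
\item $|r^\fB|=1$ if and only if $r\in U$;
\item $r^\fB\subseteq s^\fB$ if and only if either $r\le s$, or
$r\in U$ and $r\sim s$.
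\end{enumerate}
\end{lemma}
\begin{proof}
We specify each element by the set of atoms it satisfies, duplicating
elements as in~\cite{ph11}. Take one element for the empty set; one
for each distinct set $[u]$ with $u\in U$; and two for each set
$\up r\cup\up s$ with $r\sim s$ and $r,s\notin U$. All these sets are
upward closed. By (D1) and (D3), any two members of one of them are
related by $\sim$; conversely, any related pair lies in one of them.
This gives~1. By (D2), sets of the last kind contain no member of $U$;
and by (D3), if $u,v\in U$ and $v\in[u]$, then $[v]=[u]$. So each
$u\in U$ has exactly one element, whereas each $r\in N\setminus U$ has
two elements specified by $\up r$. This gives~2. For~3, use upward
closure, and inspect $[r]$ if $r\in U$ and $\up r$ otherwise.
\end{proof}

Now let $\Theta$ be the set of all formulas directly derivable from
some given premises. Then $\Theta$ is \emph{closed}: it contains every
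$\cH^+$-formula entailed by at most 14 of its members. Fix
$\phi\notin\Theta$, and put $\psi=\bar\phi$. We must find a model of
$\Theta\cup\set\psi$.

The formula $\exists(p,\forall q)$ is equivalent to the conjunction of
$\exists(p,p)$, $\forall(q,p)$ and $\forall(q,\forall q)$. The negation
of $\exists_{\set{p,q}}(r,s)$ is equivalent to the conjunction of
$\exists(p,p)$, $\exists(q,q)$ and $\forall(r,\bar s)$. By closure, a
formula of either kind is in $\Theta$ just when its three conjuncts
are. We may therefore suppose that $\phi$ is of neither kind, and may
ignore both kinds when verifying $\Theta$. We divide the remaining
formulas as follows:
\[
\begin{array}{ll}
\text{\emph{positive}:}&\forall(r,s),\quad\forall(r,\forall s),\quad
  \exists_K(r,s)\ \ (|K|\le2);\\[2pt]
\text{\emph{negative}:}&\forall(r,\bar s),\quad\exists(r,\bar s),\quad
  \forall(r,\nall s),\quad\exists(r,\nall s).
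\end{array}
\]

Given a set $G$ of at most two atoms, let
$N=\set{r\mid\exists_G(r,r)\in\Theta}$. Note that $G\subseteq N$, and
that $\exists_G(r,s)\in\Theta$ implies $r,s\in N$. Define
$D_G=(\le,\sim,U)$ on $N$ by
\begin{align*}
r\le s&\iff\forall(r,s)\in\Theta,\\
r\sim s&\iff\exists_G(r,s)\in\Theta,\\
r\in U&\iff\forall(r,\forall t)\in\Theta\text{ for some }t\in N.
\end{align*}
This is a diagram by closure; for (D1)--(D3), use the entailments
\begin{align*}
\exists_G(r,s),\ \forall(s,t)&\models\exists_G(r,t),\\
\forall(r,u),\ \forall(u,\forall t)&\models\forall(r,\forall t),\\
\exists_G(r,u),\ \exists_G(u,s),\ \forall(u,\forall t),\ \exists_G(t,t)
 &\models\exists_G(r,s).
\end{align*}
An \emph{enlargement} of $D_G$ is a diagram $(\le',\sim',U')$ on the
same set $N$ whose components include those of $D_G$.

\begin{lemma}
\label{lma:positive}
A realization of an enlargement of $D_G$ satisfies every positive
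member of $\Theta$.
\end{lemma}
\begin{proof}
If $\forall(r,s)\in\Theta$ and $r\in N$, then $s\in N$ by closure, and
$r\le s$. If $\forall(r,\forall s)\in\Theta$ and $r,s\in N$, then closure
gives $r,s\in U$ and $r\sim s$. If $\exists_K(r,s)\in\Theta$ and
$K\subseteq N$, then this formula and the formulas $\exists_G(t,t)$, for
$t\in K$, entail $\exists_G(r,s)$; so $r\sim s$. In each of these cases
Lemma~\ref{lma:realize} applies, and in all other cases the formula is
vacuously true.
\end{proof}

To deal with negative formulas, we keep count of the premises
responsible for each fact in an enlargement. Call $(G,\Theta_0)$ a
\emph{base} if $\Theta_0\subseteq\Theta$, $|\Theta_0|\le3$, and
$\Theta_0\cup\set\psi\models\exists(g,g)$ for all $g\in G$. Relative to
a base, a formula \emph{has cost $j$} if it is entailed by
$\Theta_0\cup\set\psi$ together with at most $j$ members of $\Theta$.
In $D_G$, the formula $\forall(r,s)$ has cost 1 if $r\le s$; the formula
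$\exists(r,s)$ has cost 1 if $r\sim s$; and $\forall(r,\forall r)$ has
cost 2 if $r\in U$. An enlargement is \emph{justified} if
\[
\begin{array}{lcl}
r\le's&\Rightarrow&\forall(r,s)\text{ has cost }2,\\
r\in U'&\Rightarrow&\forall(r,\forall r)\text{ has cost }2,\\
r\sim's&\Rightarrow&\exists(r,s)\text{ has cost }6.
\end{array}
\]
In particular, $D_G$ itself is justified. In the next three lemmas, a
base $(G,\Theta_0)$ is fixed.

\begin{lemma}
\label{lma:justified}
Let $\fB$ realize a justified enlargement of $D_G$. For $r,s\in N$,
each of the formulas $\exists(r,s)$, $\forall(r,s)$,
$\exists(r,\forall s)$, $\forall(r,\forall s)$ that is true in $\fB$ has
cost $10$. Moreover, $\fB\models\Theta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lma:realize}, the truth of these four formulas implies,
respectively: $r\sim's$; either $r\le's$, or $r\in U'$ and $r\sim's$;
$s\in U'$ and $r\sim's$; and $r,s\in U'$ and $r\sim's$. In each case,
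the formulas associated with these facts entail the formula in
question, at a total cost of at most $2+2+6$.

By Lemma~\ref{lma:positive}, it remains to exclude a negative
$\theta\in\Theta$ false in $\fB$. Both atoms of such a $\theta$ lie in
$N$. For $\forall(r,\bar s)$ this follows from its falsity, and for
$\exists(r,\nall s)$ from closure. For $\exists(r,\bar s)$, closure gives
$r\in N$, and falsity then gives $s\in N$. For $\forall(r,\nall s)$,
falsity gives $r\in N$, and closure then gives $s\in N$. Hence
$\bar\theta$ has cost 10. But then $\theta$, the members of $\Theta_0$
and at most 10 further members of $\Theta$ together entail $\phi$. By
closure $\phi\in\Theta$, a contradiction.
\end{proof}

\begin{lemma}
\label{lma:merge}
Let $p,q\in N$ and $Z\subseteq\set{p,q}$. Suppose
$\Theta_0\cup\set\psi$ entails $\exists(p,q)$, and entails
$\forall(z,\forall z)$ for all $z\in Z$. Then $\Theta$ has a model in
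which $p$ and $q$ intersect and each $z\in Z$ is a singleton.
\end{lemma}
\begin{proof}
Let $U'=U\cup\set{r\mid r\le z\text{ for some }z\in Z}$. For
$x\in\set{p,q}$, let $T_x$ be $[x]$ if $x\in U'$, and $\up x$ otherwise.
Put $T=T_p\cup T_q$, and let $\sim'$ be the union of $\sim$ and
$T\times T$. Leave $\le$ unchanged. Since $T$ is upward closed and $U'$
is downward closed, (D1) and (D2) hold.

For (D3), let $u\in U'$. If $u\le z\in Z$, then
$[u]\subseteq[z]\subseteq T$ by (D1). If $u\in U\cap T_x$, then
$x\in U'$, since otherwise $x\le u$, contradicting (D2); hence $x\sim u$
and $[u]\subseteq[x]\subseteq T$ by (D3) for $D_G$. In both cases the
$\sim'$-neighbours of $u$ form the set $T$, and so are pairwise related.
In the remaining case, $u\in U\setminus T$, and $u$ has acquired no new
neighbours. Thus we have an enlargement.

For $r\in U'$, the formula $\forall(r,\forall r)$ has cost 2. For
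$s\in T_x$, the formula $\forall(x,s)$ has cost 3, since it either
belongs to $\Theta$ or follows from $\forall(x,\forall x)$ and
$\exists(x,s)$. As $\exists(p,q)$ has cost 0, it follows that
$\exists(r,s)$ has cost 6 for all $r,s\in T$. The enlargement is
therefore justified, and Lemmas~\ref{lma:realize}
and~\ref{lma:justified} supply the model.
\end{proof}

\begin{lemma}
\label{lma:include}
Suppose $\psi=\forall(p,q)$, where $p,q\in N$ and $q\notin U$. Then
$\Theta\cup\set\psi$ has a model.
\end{lemma}
\begin{proof}
Put $r\le's$ if either $r\le s$, or $r\le p$ and $q\le s$; this is a
preorder. Let $\sim'$ be the union of $\sim$, $[p]\times\up q$ and
$\up q\times[p]$. Leave $U$ unchanged. Since $q\notin U$, the set
$\up q$ is disjoint from $U$, and (D2) follows.

For (D1), suppose $r\sim's\le't$. If $s\le t$, use (D1) for $D_G$ and
the upward closure of $[p]$ and $\up q$. Otherwise $s\le p$ and
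$t\in\up q$. Then $r\in[p]\cup\up q$, whether or not $r\sim s$; and in
either event $r\sim't$, since members of $\up q$ are pairwise related
by $\sim$. For (D3), an atom $u\in U$ acquires new neighbours only if
$u\in[p]$. Its neighbours then form the set $[u]\cup\up q$, where
$[u]\subseteq[p]$, and so are pairwise related by $\sim'$.

Each new pair in $\le'$ or $\sim'$ is accounted for by $\psi$ and two
members of $\Theta$. So the enlargement is justified, and its
realization satisfies $\Theta$. It satisfies $\psi$ because $p\le'q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:direct}]
For each possible $\phi$, we choose a base and find a model of
$\Theta\cup\set\psi$. Unless otherwise stated, $\Theta_0=\emptyset$. We
write $\fB_G$ for a realization of $D_G$; by
Lemma~\ref{lma:justified}, it is a model of $\Theta$ whenever
$(G,\Theta_0)$ is a base.

\medskip\noindent
1. $\phi=\exists_K(p,q)$: Take $G=K$. In $\fB_G$, the atoms of $K$ are
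non-empty, while $p$ and $q$ are disjoint because $\phi\notin\Theta$.

\medskip\noindent
2. $\phi=\forall(p,q)$ or $\phi=\forall(p,\forall q)$: Take $G=\set p$ or
$G=\set{p,q}$, respectively. If $\fB_G\models\phi$, then $p,q\in N$, and
$\phi$ has cost 10. Thus $\bar\phi$ and at most 10 members of $\Theta$
entail $\phi$; so those members alone entail $\phi$, contradicting
closure. Hence $\fB_G\models\psi$.

\medskip\noindent
3. $\phi=\forall(p,\bar q)$, so that $\psi=\exists(p,q)$: Take
$G=\set{p,q}$, and apply Lemma~\ref{lma:merge} with $Z=\emptyset$.

\medskip\noindent
4. $\phi=\forall(p,\nall q)$, so that $\psi=\exists(p,\forall q)$: Take
$G=\set p$. If $q\notin N$, then $\fB_G\models\psi$. Otherwise, take
$\Theta_0=\set{\exists_G(q,q)}$, and apply Lemma~\ref{lma:merge} with
$Z=\set q$.

\medskip\noindent
5. $\phi=\exists(p,\nall q)$, so that $\psi=\forall(p,\forall q)$: Take
$G=\emptyset$. If $p\notin N$ or $q\notin N$, then $\fB_G\models\psi$.
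Otherwise, take $\Theta_0=\set{\exists(p,p),\exists(q,q)}$, and apply
Lemma~\ref{lma:merge} with $Z=\set{p,q}$.

\medskip\noindent
6. $\phi=\exists(p,\bar q)$, so that $\psi=\forall(p,q)$: If
$\exists(p,p)\notin\Theta$, take $G=\emptyset$; then
$\fB_G\models\psi$. Otherwise take $G=\set q$, so that $p,q\in N$. If
$q\notin U$, take $\Theta_0=\set{\exists(p,p)}$, and apply
Lemma~\ref{lma:include}. If $q\in U$, then for some $t$ we may take
$\Theta_0=\set{\exists(p,p),\forall(q,\forall t),\exists_G(t,t)}$, and
apply Lemma~\ref{lma:merge} with $Z=\set{p,q}$.
\end{proof}

\section{Exponential lower bounds for extensions of $\cH^\dagger$}
\label{sec:lower}
With negated nouns, enlarging the language no longer helps.
\begin{theorem}
\label{theo:lower}
There are unsatisfiable sets $\Phi^n$ of $27n$ formulas of
$\cH^\dagger$, defined for all sufficiently large even $n$, with the
following property. For every $k\ge2$ there is an $\varepsilon>0$ such
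that, if $n\ge1/\varepsilon$, if $\cL\supseteq\cH^\dagger$ has arity at
most $k$, and if $\sX$ is any set of valid rules in $\cL$ with at most
$\varepsilon n$ antecedents each, then every refutation of $\Phi^n$
using $\sX$ has at least $2^{\varepsilon n}$ distinct contexts
containing more than $\varepsilon n$ formulas.
\end{theorem}
A direct derivation uses only the empty context. Hence:
\begin{corollary}
\label{cor:unconditional}
If $\cL\supseteq\cH^\dagger$ has bounded arity, then no finite set of
rules in $\cL$ yields a sound and refutation-complete direct derivation
relation. This applies in particular to $\cH^\dagger$ and
$\cH^{*\dagger}$.
\end{corollary}

For a set $S$ of vertices in a graph, let $\partial S$ be the set of
edges with exactly one endpoint in $S$. There is a constant $\delta$,
$0<\delta\le1$, such that for every sufficiently large even $n$ some
3-regular graph on $n$ vertices satisfies
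\begin{equation}
|\partial S|\ge\delta|S|\qquad\text{whenever }|S|\le n/2;
\label{eq:expansion}
\end{equation}
see Bollob\'as~\cite{bollobas}. Fix such a graph, with edge set $E$. Put
$\chi(v)=1$ for one vertex $v$, and $\chi(v)=0$ for the others. An
\emph{assignment} is a partial function $\sigma:E\to\set{0,1}$, and
$|\sigma|$ is the size of its domain. With each vertex set $S$ we
associate the equation
\begin{equation}
\sum_{x\in\partial S}\sigma(x)\equiv\sum_{v\in S}\chi(v)\pmod 2.
\label{eq:parity}
\end{equation}
The equation for $S$ is the sum of those for its singleton subsets.
For the set of all vertices it reads $0\equiv1$. So every total
assignment violates the equation for some $\set v$.

Order the three edges $x_1,x_2,x_3$ at each vertex $v$. A \emph{fault}
is a tuple $C=(v,i_1,i_2,i_3)$ with $i_1,i_2,i_3\in\set{0,1}$ and
$i_1+i_2+i_3\not\equiv\chi(v)$. An assignment \emph{commits} $C$ if it
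maps $x_j$ to $i_j$ for $j=1,2,3$. Regard each edge $x$ as an atom, and
write $x^1=x$, $x^0=\bar x$. Using further atoms $t_{x,i}$ and
$s_{C,j}$, let $\Phi^n$ consist of the following formulas, for all
edges $x$ and all $4n$ faults $C$:
\begin{gather}
\forall(x^i,\nall{t_{x,i}})\quad(i=0,1),\qquad
\forall(t_{x_j,i_j},\nall{s_{C,j}})\quad(j=1,2,3),
\label{eq:trigger}\\
\forall(s_{C,1},\forall s_{C,2}),\qquad
\forall(s_{C,2},\forall s_{C,3}),\qquad
\forall(s_{C,1},\bar s_{C,3}).
\label{eq:gadget}
\end{gather}
The formulas~\eqref{eq:gadget} are a shortened form of the clause
gadget in~\cite[Section~6]{ph11}, which in turn adapts a technique
of~\cite{mg92}.

For a total assignment $\alpha$, define $\fA_\alpha$ on the domain
$\set{0,1,2,3}$ as follows. The atom $x$ denotes the whole domain if
$\alpha(x)=1$, and is otherwise empty. The atom $t_{x,i}$ denotes
$\set{2,3}$ if $\alpha(x)=i$, and is otherwise empty. The atom $s_{C,j}$
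is empty if $\alpha(x_j)\ne i_j$, and is otherwise given by
\[
s_{C,1}\mapsto\set0,\qquad
s_{C,2}\mapsto\begin{cases}\set0&\text{if }\alpha(x_1)=i_1,\\
\set1&\text{if not,}\end{cases}\qquad
s_{C,3}\mapsto\set1.
\]
All remaining atoms are empty.

\begin{lemma}
\label{lma:encoding}
The set $\Phi^n$ is unsatisfiable. Its only members false in
$\fA_\alpha$ are the formulas $\forall(s_{C,2},\forall s_{C,3})$ such
that $\alpha$ commits $C$.
\end{lemma}
\begin{proof}
Given a model, choose $\alpha$ so that every literal $x^{\alpha(x)}$ is
non-empty. Then $\alpha$ commits some fault $C$. By~\eqref{eq:trigger},
the three atoms $s_{C,j}$ are non-empty, which
contradicts~\eqref{eq:gadget}.

In $\fA_\alpha$, the formulas~\eqref{eq:trigger} hold because a non-empty
$t_{x,i}$ has two elements, neither of which belongs to any $s_{C,j}$.
The first and third formulas of~\eqref{eq:gadget} hold by definition.
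The second fails just when $s_{C,2}$ denotes $\set0$ and $s_{C,3}$
denotes $\set1$, that is, when $\alpha$ commits $C$.
\end{proof}

Fix $k$ and $\cL$, and put
\[
b=2k,\qquad h=\delta n/32.
\]
The extension of an atom in $\fA_\alpha$ depends on the values of
$\alpha$ on at most two edges. For $\theta\in\cL$, let $V(\theta)$ be the
set of edges on which the atoms mentioned by $\theta$ depend. Then
$|V(\theta)|\le b$, $V(\bar\theta)=V(\theta)$, and the restriction of
$\alpha$ to $V(\theta)$ determines whether $\fA_\alpha\models\theta$.
This is all we shall need to know about $\cL$. We say that $\sigma$
\emph{falsifies} $\theta$ if $V(\theta)\subseteq\dom\sigma$ and $\theta$
is false in $\fA_\alpha$ for total $\alpha\supseteq\sigma$.

Call $\sigma$ \emph{good} if it satisfies~\eqref{eq:parity} for every
$S$ with $|S|\le n/2$ and $\partial S\subseteq\dom\sigma$. The empty
assignment is good by~\eqref{eq:expansion}, and restrictions of good
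assignments are good. A good assignment commits no fault. Since
$V(\forall(s_{C,2},\forall s_{C,3}))=\set{x_1,x_2,x_3}$,
Lemma~\ref{lma:encoding} shows that it falsifies no member of $\Phi^n$.

\begin{lemma}
\label{lma:extend}
If $\sigma$ is good, $\dom\sigma\subseteq F\subseteq E$ and $|F|\le8h$,
then $\sigma$ has a good extension with domain $F$.
\end{lemma}
\begin{proof}
We may suppose $F\setminus\dom\sigma$ is a single edge $x$. Each $S$ with
$|S|\le n/2$ and $x\in\partial S\subseteq F$ prescribes a value for $x$.
By~\eqref{eq:expansion}, such a set has at most $8h/\delta=n/4$
vertices. The symmetric difference of two such sets thus has at most
$n/2$ vertices, and its boundary lies in $\dom\sigma$. So $\sigma$
satisfies its equation, which is the sum of the equations for the two
sets. Hence all the prescriptions agree.
\end{proof}

Let $d=\lceil b/\delta\rceil$. Call two sets of edges \emph{remote} if
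every endpoint of an edge in one is at distance greater than $2d$ from
every endpoint of an edge in the other.

\begin{lemma}
\label{lma:remote}
Let $V_1,\dots,V_w$ be pairwise remote sets of at most $b$ edges each.
An assignment on their union is good if its restriction to each $V_i$
is good.
\end{lemma}
\begin{proof}
The boundaries of the connected components of a vertex set partition
its boundary. So it suffices to check~\eqref{eq:parity} for connected
$S$ with $|S|\le n/2$ and $\partial S\subseteq\bigcup_iV_i$. Suppose
$\partial S$ meets exactly $j\ge2$ of the $V_i$. Then $S$ contains $j$
vertices at pairwise distances greater than $2d$. The balls of radius
$d$ around them are disjoint, and each contains at least $d+1$ vertices
of $S$, because $S$ is connected. Thus
$|\partial S|\ge\delta j(d+1)>jb$, which is impossible. So $\partial S$
lies within a single $V_i$.
\end{proof}

We next choose an assignment $\rho$ at random. Form $R\subseteq E$ by
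including each edge independently with probability $\eta=\delta/24$. If
$|R|\le4h$, choose $\rho$ uniformly among the good assignments with
domain $R$, which exist by Lemma~\ref{lma:extend}. Otherwise, leave
$\rho$ undefined. The expectation of $|R|$ is $2h$, so $\rho$ is defined
with probability at least $1/2$. Define $\lambda>0$ by
$2^{-\lambda}=1-(\eta/2)^b$.

\begin{lemma}
\label{lma:hit}
Let $\tau_1,\dots,\tau_w$ be good assignments of size at most $b$ with
pairwise remote domains. The probability that $\rho$ is defined and
extends none of them is at most $2^{-\lambda w}$.
\end{lemma}
\begin{proof}
Condition on $R$, where $|R|\le4h$. Let
$I=\set{i\mid\dom\tau_i\subseteq R}$ and $V=\bigcup_{i\in I}\dom\tau_i$.
The good assignments with domain $R$ form an affine space over the
two-element field. Restriction to $V$ is an affine map, and by
Lemma~\ref{lma:extend} it is onto the good assignments with domain $V$.
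So the restriction of $\rho$ to $V$ is uniform among the latter. By
Lemma~\ref{lma:remote}, the events $\tau_i\subseteq\rho$, for $i\in I$,
are independent, and each has probability at least $2^{-b}$.

The probability to be estimated is therefore at most the expectation
of $(1-2^{-b})^{|I|}$ over all $R$. The events $i\in I$ are independent,
each with probability at least $\eta^b$. So this expectation is at most
$(1-\eta^b2^{-b})^w$.
\end{proof}

Let $\cT$ be a set of assignments, and $z\ge0$ a real number. Say that
$\cT$ is \emph{$z$-shallow} under $\rho$ if some decision tree, querying
at most $z$ edges on each branch, decides for every total
$\alpha\supseteq\rho$ whether $\alpha$ extends a member of $\cT$. The
induction in the next proof is that of~\cite{sbi}.

\begin{lemma}
\label{lma:switch}
For $0\le j\le b$, there is a constant $c_j\in(0,1]$, depending only on
$j$, $b$ and $\delta$, with the following property. If $\cT$ is a set of
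good assignments of size at most $j$, and $z\ge0$, then the probability
that $\rho$ is defined and $\cT$ is not $z$-shallow is at most
$2^{-c_jz}$.
\end{lemma}
\begin{proof}
If $\cT$ is empty or contains the empty assignment, no queries are
needed. So we may take $c_0=1$, and disregard these cases when $j>0$.
Write $c=c_{j-1}$ and $K=2b\cdot3^{2d+2}$. Choose a maximal collection
$\tau_1,\dots,\tau_w$ of members of $\cT$ with pairwise remote domains.

Suppose first that $w\ge cz/(4K)$. If $\rho$ extends some $\tau_i$, no
queries are needed. So by Lemma~\ref{lma:hit} the probability of
failure is at most $2^{-\lambda cz/(4K)}$.

Otherwise, let $Y$ be the set of edges having an endpoint within
distance $2d$ of an endpoint of an edge in some $\dom\tau_i$. Then
$|Y|\le Kw\le cz/4$, and by maximality $Y$ meets the domain of every
member of $\cT$. For $\pi:Y\to\set{0,1}$, let $\cT_\pi$ consist of the
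restrictions to $E\setminus Y$ of those members of $\cT$ compatible with
$\pi$. These are good assignments of size at most $j-1$. If every
$\cT_\pi$ is $(3z/4)$-shallow, then $\cT$ is $z$-shallow: query $Y$, and
continue with the tree for the $\pi$ so found. The probability of
failure is thus at most $2^{cz/4}\,2^{-3cz/4}=2^{-cz/2}$. We may take
$c_j=\min(c/2,\lambda c/(4K))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
Let $\varepsilon=\min(\delta/(32b),\,c_b\delta/64)$ and
$n\ge1/\varepsilon$, so that
\[
b\le\varepsilon nb\le h,\qquad c_bh\ge2\varepsilon n.
\]
Suppose some refutation has fewer than $2^{\varepsilon n}$ distinct
contexts with more than $\varepsilon n$ members. For a set of formulas
$H$, let $\cT(H)$ be the set of good assignments $\tau$ such that, for
some $\theta\in H$, $\tau$ has domain $V(\theta)$ and falsifies $\theta$.
If $|H|\le\varepsilon n$, then $\cT(H)$ involves at most $h$ edges, and
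so is $h$-shallow. By Lemma~\ref{lma:switch}, the probability that
$\rho$ is defined and $\cT(H)$ fails to be $h$-shallow for some larger
context $H$ is less than $2^{\varepsilon n}2^{-2\varepsilon n}\le1/2$.
We can therefore fix a good $\rho$, with $|\rho|\le4h$, under which
$\cT(H)$ is $h$-shallow for every context $H$ of the refutation.

Say that $\sigma$ \emph{secures} $H$ if no total extension of $\sigma$
extends a member of $\cT(H)$. This property persists when $\sigma$ is
extended or $H$ is diminished. A \emph{witness} against a line
$(H,\theta)$ is a good $\sigma\supseteq\rho$ which secures $H$ and
falsifies $\theta$.

We claim that a line $(H,\theta)$ of the refutation having a witness
$\sigma$ of size at most $7h$ also has one of size at most $6h$. Follow
the decision tree for $\cT(H)$, using Lemma~\ref{lma:extend} to extend
$\sigma$ whenever an unassigned edge is queried. This yields a good
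$\sigma'\supseteq\sigma$ of size at most $8h$. As $\sigma'$ secures $H$,
the leaf reached gives a negative answer. Now restrict $\sigma'$ to
$\dom\rho$, the queried edges and $V(\theta)$. The result is good, has
size at most $4h+h+b\le6h$, and falsifies $\theta$. It secures $H$,
because all its total extensions extend $\rho$ and reach the same leaf.
This proves the claim.

The last line, $(\emptyset,\bot)$, has a witness of size at most $6h$:
extend $\rho$ to $V(\bot)$. Let $(H,\theta)$ be the first line with a
witness $\sigma$ of size at most $6h$, and consider how it was obtained.

\medskip\noindent
(L1): Since $\sigma$ is good, $\theta\notin\Phi^n$. If $\theta\in H$, then
the restriction of $\sigma$ to $V(\theta)$ belongs to $\cT(H)$, although
$\sigma$ secures $H$. So this case cannot arise.

\medskip\noindent
(L2): Extend $\sigma$ to a good $\sigma'$ defined on $V(\theta')$ for
each antecedent $\theta'$. This adds at most $\varepsilon nb\le h$
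edges. For any total $\alpha\supseteq\sigma'$, the consequent $\theta$ is
false in $\fA_\alpha$; so, by validity, is some antecedent $\theta'$.
Thus $\sigma'$ is a witness against an earlier line $(H',\theta')$ with
$H'\subseteq H$.

\medskip\noindent
(L3): Since $\sigma$ falsifies $\theta$, it secures $\set{\bar\theta}$,
and hence $H\cup\set{\bar\theta}$. Extending it to $V(\bot)$ gives a
witness against the earlier line $(H',\bot)$.

\medskip\noindent
In the last two cases an earlier line has a witness of size at most
$7h$, and hence one of size at most $6h$. This contradicts the choice
of $(H,\theta)$.
\end{proof}

\section{Derivations of linear height for $\cH^\dagger$ and $\cH^{*\dagger}$}
\label{sec:upper}
It remains to establish the matching upper bound.
\begin{theorem}
\label{theo:upper}
Let $\cL$ be $\cH^\dagger$ or $\cH^{*\dagger}$, and let $\sX$ be a finite
set of rules in $\cL$ with $\Vdash_\sX$ sound and complete. If
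$\Phi\models\phi$, where $\Phi\cup\set\phi\subseteq\cL$ mentions $n$
atoms, then $\phi$ has an indirect derivation from $\Phi$ using $\sX$ of
height $O(n)$. The implied constant depends only on $\sX$.
\end{theorem}
The completeness proofs in~\cite{ph11} first decide every formula, and
there are quadratically many formulas on $n$ atoms. We shall decide
only whether each literal has no elements, one element or several.
(McAllester and Givan~\cite{mg92} similarly obtain tractability by
deciding which terms are empty.)

Fix a set of $n\ge1$ atoms; in this section, all literals and formulas
are over that set. Call $\Delta\subseteq\cL$ \emph{decided} if, for each
literal $\ell$, it contains $\exists(\ell,\ell)$ or its negation, and
contains $\forall(\ell,\forall\ell)$ or its negation. Given a decided
$\Delta$, fix an atom $o$, choosing it if possible so that
$\forall(o,\forall o)$ and $\forall(\bar o,\forall\bar o)$ are both in
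$\Delta$. Let $\Delta_{\ell,m}$ be the set of members of $\Delta$
mentioning no atoms besides $o$ and those of $\ell$ and $m$. Write
$\ell\to m$ if $\Delta_{\ell,m}\models\forall(\ell,m)$, and let
$\preceq$ be the transitive closure of $\to$. This is a preorder, and
$\ell\preceq m$ implies $\bar m\preceq\bar\ell$. Put
\[
\Delta'=\Delta\cup\set{\forall(\ell,m)\mid\ell\preceq m}.
\]
In the next three lemmas, we assume:
\begin{equation}
\text{every subset of $\Delta'$ mentioning at most three atoms is satisfiable.}
\label{eq:local}
\end{equation}
Then $\Delta$ gives each literal a unique \emph{size}: \emph{empty},
\emph{unit} (one element) or \emph{large} (at least two).
By~\eqref{eq:local}, sizes do not decrease along $\preceq$, and
$\ell\preceq\bar\ell$ holds just when $\ell$ is empty.

A set $S$ of literals is \emph{compatible} if there are no $\ell,m\in S$,
equal or distinct, with $\ell\preceq\bar m$. A \emph{type} is a
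compatible set containing $p$ or $\bar p$ for every atom $p$. Types are
upward closed under $\preceq$, and contain no empty literals.

\begin{lemma}
\label{lma:type}
Every compatible set is included in a type.
\end{lemma}
\begin{proof}
This is the familiar argument for two-literal clauses. Suppose $S$ is
compatible, but neither $S\cup\set p$ nor $S\cup\set{\bar p}$ is. Then
$\ell\preceq\bar p$ for some $\ell\in S\cup\set p$, and $m\preceq p$ for
some $m\in S\cup\set{\bar p}$. If $\ell,m\in S$, then
$\ell\preceq\bar p\preceq\bar m$. If $\ell\in S$ and $m=\bar p$, then
$\ell\preceq\bar p\preceq p\preceq\bar\ell$; the case $\ell=p$, $m\in S$
is symmetric. Each of these contradicts compatibility. Finally, if
$\ell=p$ and $m=\bar p$, then $p$ and $\bar p$ are both empty,
contradicting~\eqref{eq:local}.
\end{proof}

\begin{lemma}
\label{lma:criterion}
Suppose that $\fA$ gives every literal its prescribed size, and that,
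for all literals $\ell,m$, it satisfies whichever of $\forall(\ell,m)$
and $\exists(\ell,m)$ are entailed by $\Delta_{\ell,m}$. Then
$\fA\models\Delta$.
\end{lemma}
\begin{proof}
The term $\forall\ell$ is coextensive with $\bar\ell$ if $\ell$ is empty,
is coextensive with $\ell$ if $\ell$ is a unit, and is empty if $\ell$ is
large. Let $\theta\in\Delta$, and consider structures in which the
literals over the atoms of $\theta$ have their prescribed sizes. On
these, $\theta$ either has constant truth-value, or is equivalent to a
formula $\forall(\ell,m)$ or $\exists(\ell,m)$ mentioning exactly the
same atoms. In the first case, that value is truth,
by~\eqref{eq:local}. In the second, $\Delta_{\ell,m}$ entails the
equivalent formula. Either way, $\fA\models\theta$.
\end{proof}

\begin{lemma}
\label{lma:decided}
The set $\Delta$ is satisfiable.
\end{lemma}
\begin{proof}
We construct a structure to which Lemma~\ref{lma:criterion} applies.

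\medskip\noindent
1. Every atom has a large literal. Then the complement of each unit is
large. If $u,v$ are units and $u\to v$, then $v\to u$. Since sizes do
not decrease along $\preceq$, it follows that $\preceq$ is an
equivalence relation on units. For each pair of large literals
$\ell,m$ with $\ell\not\preceq\bar m$ (including those with $\ell=m$),
extend
\[
\set{\ell,m}\cup\set{\bar v\mid v\text{ a unit}}
\]
to a type, and take two elements satisfying its literals. For one
representative $u$ of each equivalence class of units, extend
\[
\set u\cup\set{\bar v\mid v\text{ a unit},\ u\not\preceq v}
\]
to a type, and take one element satisfying its literals. The displayed
sets are compatible, because no large literal lies below a unit and no
non-empty literal lies below its own complement. So
Lemma~\ref{lma:type} provides the types.

The resulting structure is non-empty, and gives each literal its size.
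It satisfies $\forall(\ell,m)$ whenever $\ell\to m$. Suppose
$\Delta_{\ell,m}\models\exists(\ell,m)$. By~\eqref{eq:local}, $\ell$ and
$m$ are non-empty, and $\ell\not\preceq\bar m$. If both are large, we
have supplied a common element. If, say, $\ell$ is a unit, then
$\ell\to m$, and its element satisfies $m$.

\medskip\noindent
2. Some atom has no large literal. Then $o$ is such an atom, and the
sizes of $o$ and $\bar o$ fix the cardinality of the domain as some
$\kappa\in\set{1,2}$. Counting large as 2, the sizes of $p$ and $\bar p$
sum to $\kappa$ for every atom $p$, by~\eqref{eq:local}. Take one element
satisfying the literals of any type $S$. If $\kappa=2$, add a second,
satisfying the large literals and the units outside $S$. All literals
then have the right size.

If either of $\ell,m$ has size $0$ or $\kappa$, then the sizes and
$\kappa$ determine the truth-values of $\forall(\ell,m)$ and
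$\exists(\ell,m)$. These values are therefore the same in our structure
as in a model of $\Delta_{\ell,m}$, which exists by~\eqref{eq:local}.
Otherwise, $\ell$ and $m$ are both units. If $\Delta_{\ell,m}$ entails
either formula, then $\ell\to m\to\ell$, and $S$ contains both literals
or neither. So they denote the same singleton, and both formulas are
true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:upper}]
We first work with the finite set $\sY$ of all valid rules in $\cL$
over three fixed atoms. Let $\Delta$ be decided and unsatisfiable. If
$\ell\to m$, then $\forall(\ell,m)$ follows from $\Delta$ by one rule of
$\sY$. As there are $2n$ literals, every member of $\Delta'$ has a direct
derivation from $\Delta$ of height at most $2n$. By
Lemma~\ref{lma:decided}, condition~\eqref{eq:local} fails; so one more
inference yields an absurdity.

Now $\Phi\cup\set{\bar\phi}$ is unsatisfiable, and becomes decided on
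adding, for each of $4n$ formulas $\theta$, either $\theta$ or
$\bar\theta$. Each such extension yields an absurdity in height at most
$2n+1$. We remove the added assumptions one at a time. Given
derivations of absurdities from $\Psi\cup\set\theta$ and from
$\Psi\cup\set{\bar\theta}$, apply (RAA) to each, and then infer an
absurdity from $\bar\theta$ and $\theta$ by a rule of $\sY$. This
increases the height by 2. A last application of (RAA) gives a
derivation of $\phi$ from $\Phi$ of height at most $10n+2$.

Since $\Vdash_\sX$ is complete, we can fix, for each rule of $\sY$, an
indirect derivation of its consequent from its antecedents using
$\sX$. Replace each instance of a rule of $\sY$ by the corresponding
substitution instance of that derivation. The height is multiplied by
at most a constant.
\end{proof}

\begin{corollary}
\label{cor:tight}
Let $\cL$ and $\sX$ be as in Theorem~\ref{theo:upper}. In the worst case
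over entailments mentioning at most $n$ atoms, the least reductio depth
of a derivation is $\Theta(n)$. The least number of applications of
\textup{(RAA)}, and the least total number of inferences, are both
$2^{\Theta(n)}$.
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem~\ref{theo:upper}, because
derivations using $\sX$ have bounded branching. The lower bounds follow
from Theorem~\ref{theo:lower} and the translation in
Section~\ref{sec:proof}, because $\Phi^n$ mentions $33n/2$ atoms and is
defined for all sufficiently large even $n$.
\end{proof}

\end{document}
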